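\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Semiclassical tunneling for the Bloch--Torrey operator in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a tunneling formula for $-h^2\Delta+e^{i\alpha}V$, $|\alpha|<\pi$, on a smooth bounded domain of $\R^d$ with Dirichlet or Neumann conditions, when the two symmetric wells lie on the boundary. This covers the Bloch--Torrey operator $-h^2\Delta+ix_1$. The minimal Agmon geodesic, assumed unique and non-degenerate, creeps along the boundary and may leave it any number $m$ of times. With $\hbar=he^{-i\alpha/2}$, the eigenvalue gap is asymptotic to $e^{i\alpha}\mathsf A\,\hbar^{1/2+m/6}\exp(-S/\hbar-S_1/\hbar^{1/3})$, where $\mathsf A>0$, $S$ and $S_1$ are explicit. The expansion holds to all orders, and no analyticity is needed.
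\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Averseng, Frantz, H\'erau and Raymond \cite{AFHR} carried the tunneling formula of Helffer and Sj\"ostrand \cite{HS} over to the operator $-h^2\partial_x^2+e^{i\alpha}V$ on the line. They found a gap of order $h^{1/2}\exp(-e^{i\alpha/2}S/h)$, where $S$ is the Agmon distance between the wells. Their operator was motivated by the boundary value problem
\[
\mathscr L(h)=-h^2\Delta+e^{i\alpha}V\quad\text{in }\Omega\subset\R^d,\qquad d\ge2,\quad\alpha\in(-\pi,\pi),
\]
in which $V$ pushes the eigenfunctions against $\partial\Omega$. The main example is the Bloch--Torrey operator, for which $V=x_1$ and $\alpha=\pi/2$.

We compute the gap for $\mathscr L(h)$ itself, with the Dirichlet or the Neumann condition. Let $\mathbf n$ be the inward unit normal, and $\mathrm{II}$ the second fundamental form of $\partial\Omega$ (positive for a ball).

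\begin{assumption}[The wells]\label{A1}
The domain $\Omega$ is bounded, connected and smooth. The potential $V\in C^\infty(\R^d,\R)$ is non-negative on $\overline\Omega$, where it vanishes exactly at two points $x_\ell,x_r\in\partial\Omega$. An isometric involution $\sigma$ preserves $\Omega$ and $V$ and exchanges these points. Moreover $F_0:=\partial_{\mathbf n}V(x_\ell)>0$, and the Hessian of $V|_{\partial\Omega}$ at $x_\ell$ has eigenvalues $2\omega_j^2$ with $0<\omega_1\le\dots\le\omega_{d-1}$.
\end{assumption}

Let $\mathsf d$ be the distance defined by the Agmon metric $V\,dx^2$ using paths in $\overline\Omega$, and let $S=\mathsf d(x_\ell,x_r)$. For $\xi$ tangent to $\partial\Omega$ at $x$, set
\[
F(x,\xi)=\partial_{\mathbf n}V(x)-2\,\mathrm{II}_x(\xi,\xi).
\]
This is the force which presses a path of velocity $2\xi$ against the boundary.

\begin{assumption}[The geodesic]\label{A2}
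There is a $C^1$ path $\gamma:\R\to\overline\Omega$ from $x_\ell$ to $x_r$, with $|\dot\gamma|=2\sqrt V$, such that:
\begin{itemize}
\item[(a)] $\gamma$ has Agmon length $S$, and $\mathsf d(x_\ell,x)+\mathsf d(x,x_r)>S$ outside $\overline\gamma:=\gamma(\R)\cup\{x_\ell,x_r\}$;
\item[(b)] $\gamma^{-1}(\Omega)$ consists of $m\ge0$ bounded open intervals with disjoint closures, the \emph{flights}, and $F(s):=F(\gamma(s),\dot\gamma(s)/2)>0$ on the remaining closed intervals, the \emph{boundary arcs};
\item[(c)] $\gamma$ is non-degenerate: the Hessian $\mathcal L''$ defined below is positive definite.
\end{itemize}
\end{assumption}

We set $F(s)=0$ on the flights and choose the origin of time so that $\sigma\gamma(s)=\gamma(-s)$. Each flight begins with a \emph{take-off} and ends with a \emph{landing}. Let $\mathcal J$ be the set of these $2m$ times.

Condition (c) is the positivity of the second variation, expressed with broken geodesics. The Agmon distance $\phi_\ell$ to $x_\ell$ within $\partial\Omega$ is smooth on a small set $\{\phi_\ell<c\}$; put $\phi_r=\phi_\ell\circ\sigma$. Choose times $s_1<\dots<s_q=-s_1$, with $\gamma(s_1)$ in that set and $s_1$ interior to the first boundary arc. We require that they include $\mathcal J$ and a point of each flight, and that no piece $\gamma([s_i,s_{i+1}])$ contain conjugate points. Here a piece of a boundary arc is viewed as a geodesic of $\partial\Omega$, and a piece of a flight as a geodesic of $\R^d$. Let $\mathsf d_i(y,y')$ be the length of the nearby geodesic of the same kind from $y$ to $y'$. Let $\Gamma_i$ be a hypersurface orthogonal to $\gamma$ at $\gamma(s_i)$, taken in $\partial\Omega$ if $\gamma(s_i)\in\partial\Omega$ and in $\R^d$ otherwise. Then $\mathcal L''$ is the Hessian at $y_i=\gamma(s_i)$ of
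\[
\mathcal L=\phi_\ell(y_1)+\sum_{i=1}^{q-1}\mathsf d_i(y_i,y_{i+1})+\phi_r(y_q),\qquad y_i\in\Gamma_i.
\]
It does not depend on the choice of the $\Gamma_i$. We also set $\mathcal D_i=|\det\partial_y\partial_{y'}\mathsf d_i|$, the derivatives being taken in all directions normal to the piece ($d-2$ on a boundary arc, $d-1$ on a flight). Determinants refer to Euclidean orthonormal bases, and empty determinants equal $1$.

Let $-z$ be the largest zero of $\Ai$ in the Dirichlet case, and of $\Ai'$ in the Neumann case. Put
\[
\mathsf N^2=\int_{-z}^\infty\Ai^2,\qquad e_0=zF_0^{2/3},\qquad\nu_0=\sum_j\omega_j,\qquad S_1=\int_\R\big(zF(s)^{2/3}-e_0\big)\,ds.
\]

\begin{theorem}\label{main}
Let $\alpha\in(-\pi,\pi)$, and let Assumptions \ref{A1} and \ref{A2} hold. For small $h$, the spectrum of $\mathscr L(h)$ in the half-plane
\[
\Re(e^{-i\alpha/2}\mu)\le\cos(\alpha/6)\,e_0h^{2/3}+(\nu_0+\omega_1)h
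\]
consists of two algebraically simple eigenvalues
$\mu_\pm(h)=e^{2i\alpha/3}e_0h^{2/3}+e^{i\alpha/2}\nu_0h+\OO(h^{4/3})$,
whose eigenfunctions have parity $\pm$ under $\sigma$. With $\hbar=he^{-i\alpha/2}$,
\begin{equation}\label{gap}
\mu_-(h)-\mu_+(h)\sim e^{i\alpha}\,\hbar^{\frac12+\frac m6}\exp\Big(-\frac S\hbar-\frac{S_1}{\hbar^{1/3}}\Big)\Big(\mathsf A+\sum_{j\ge1}\mathsf A_j\hbar^{j/3}\Big).
\end{equation}
The coefficients are real and independent of $\alpha$, and
\begin{equation}\label{const}
\mathsf A=2^{\frac d2+1}\,\mathsf a_1^2\Big(\frac{\omega_1\cdots\omega_{d-1}}{\pi}\,\frac{\mathcal D_1\cdots\mathcal D_{q-1}}{\det\mathcal L''}\Big)^{1/2}\frac{\prod_{s\in\mathcal J}F(s)^{-1/6}}{(\sqrt{2\pi}\,\mathsf N^2)^m}>0,
\end{equation}
where $\mathsf a_1=V(\gamma(s_1))^{1/4}\exp\big(-\nu_0s_1-\int_{-\infty}^{s_1}(\Delta_{\partial\Omega}\phi_\ell(\gamma(s))-\nu_0)\,ds\big)$.
\end{theorem}

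\begin{remark}[Comments on Theorem \ref{main}]\
\begin{itemize}
\item[(i)] For the Bloch--Torrey operator,
\[
|\mu_--\mu_+|\sim\mathsf A\,h^{\frac12+\frac m6}\exp\Big(-\frac{S}{\sqrt2\,h}-\frac{\cos(\pi/12)\,S_1}{h^{1/3}}\Big).
\]
\item[(ii)] One might expect the gap to be that of a boundary operator, obtained by replacing the normal Airy operator by its first eigenvalue. This is false in general. That reduction ignores the flights, and even for $m=0$ it misses the curvature term in $F$, hence an exponential factor.
\item[(iii)] If $d=2$ and $V=x_1$, the flights are arcs of parabolas. If the $j$-th one lasts a time $T_j$ and turns by an angle $\theta_j$, then (c) means that all $\theta_j<\pi/2$, and $\prod_i\mathcal D_i/\det\mathcal L''=\prod_j(2T_j\cos\theta_j)^{-1}$.
\item[(iv)] All values of $m$ and $d$ occur for $V=x_1$. On a graph $x_1=f(x_2)$, $F$ has the sign of $1+f'^2-2ff''$. Start from $f=\varepsilon(1-x_2^2)^2$ and insert symmetrically $m$ very short arcs on which this quantity vanishes. Take the boundary $x_1=\tilde f(x_2)+x_3^2+\dots+x_d^2$, where $\tilde f$ is smooth and even, with $0<\tilde f<f$ inside these arcs and $\tilde f=f$ elsewhere. Then (b) and (c) hold. The local construction in Lemma \ref{weight} gives (a) if $\Omega$ is thin enough.
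\item[(v)] We do not treat degenerate or multiple minimal geodesics, nor the higher eigenvalues.
\end{itemize}
\end{remark}

\subsection{Context and motivation}

The operator $\mathscr L(h)$ with $\alpha=\pi/2$ arises in diffusion magnetic resonance and in superconductivity. The edge of its spectrum is studied in \cite{AH,AGH}, and quasimodes attached to boundary points are built in \cite{GH}. For $V=x_1$ in a planar Dirichlet domain, the eigenvalues of a single well are described in \cite{CKPRS} for $\alpha=0$ (the confined Stark operator) and in \cite{HKR} for $0\le\alpha<3\pi/5$. The complex scaling used in \cite{HKR} does not give the optimal tangential localization. This difficulty led to \cite{AFHR}, and then to the study of a half-plane model in \cite{AFHR2}. Selfadjoint linear wells in one dimension are treated in \cite{GMR}, also with the Stark problem in view. None of these works gives the gap of $\mathscr L(h)$ for $d\ge2$.

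Tunneling along a boundary is understood for the Robin Laplacian \cite{HKaR} and for the magnetic Neumann Laplacian \cite{BHR} in the plane. Both are selfadjoint, and in both cases the gap is that of an effective operator on the boundary.

The mechanism behind \eqref{gap} comes from diffraction theory. Creeping rays and their diffraction coefficients were introduced formally by Levy and Keller \cite{LK}, and the last factor of \eqref{const} is the analogue of their coefficients. The Ansatz used in \S\ref{s:takeoff} is that of Lewis, Bleistein and Ludwig \cite{LBL}. Exponents of order $1/3$ are known for heat kernels and waves outside a convex obstacle \cite{IK,Hsu,HL}. From \cite{AFHR} we borrow the rotation by $e^{-i\alpha/2}$, the sealed well and the bilinear pairing. The expression of the gap as a flux goes back to \cite{HS}.

\subsection{Outline of the proof of Theorem \ref{main}}

\begin{itemize}
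\item[---] Section \ref{s:ell} proves an Agmon estimate along $\gamma$ which loses only a power of $h$. For $\alpha\ne0$ the usual energy identity loses a factor $e^{Ch^{-1/3}}$, because the complex Airy operator is not normal. We remove this loss by a finite rank change of scalar product in the normal variable.
\item[---] Section \ref{s:well} constructs creeping waves and locates the low-lying spectrum.
\item[---] Section \ref{s:wkb} follows the simple-well eigenfunction along $\gamma$. A take-off is described by an explicit Ansatz. At a landing we construct nothing. Instead we compute the flux of the eigenfunction against a family of solutions which take off from the same place backwards in time, and we prove that these fluxes determine it.
\item[---] Section \ref{s:gap} computes the amplitude and the gap.
\end{itemize}

\subsection{Notation}

We write
\[
k=h^{-1},\quad\beta=\alpha/2,\quad\lambda=\hbar^{-1}=ke^{i\beta},\quad\epsilon=\lambda^{-1/3},\quad H=h^{-2}\mathscr L(h)=-\Delta+\lambda^2V.
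\]
The spectral parameter is always written $E=\lambda^{4/3}e_0+\lambda\nu$. The constants $c,C>0$ do not depend on $k$, which is large.

Near $\partial\Omega$ we write $x=x'+t\mathbf n(x')$. With $\nabla'$ and $\Delta'$ the gradient and Laplacian of $\partial\Omega$,
\[
|\nabla f|^2=(\partial_tf)^2+|\nabla'f|^2+2t\,\mathrm{II}(\nabla'f,\nabla'f)+\OO(t^2|\nabla'f|^2),\qquad dx=(1+\OO(t))\,dx'dt.
\]
Cutoff functions are independent of $t$ near $\partial\Omega$, so they preserve the boundary condition.

We use the following facts about a non-degenerate well \cite{HS}, \cite[Chapters 3 and 6]{DS}. One has $|\nabla'\phi_\ell|^2=V$, the Hessian of $\phi_\ell$ at $x_\ell$ has eigenvalues $\omega_j$, and the minimal geodesics from $x_\ell$ are gradient lines of $\phi_\ell$. If $g,\tilde g$ are smooth and vanish at $x_\ell$, then $2\nabla'\phi_\ell\cdot\nabla'f+\tilde gf=g$ has a unique smooth local solution with prescribed value at $x_\ell$. In particular, we define $\phi_{\ell,1}$ by
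\[
2\nabla'\phi_\ell\cdot\nabla'\phi_{\ell,1}=zF(x',\nabla'\phi_\ell)^{2/3}-e_0,\qquad\phi_{\ell,1}(x_\ell)=0.
\]

\section{An elliptic estimate and decay along the geodesic}\label{s:ell}

\subsection{The weight}

Let $U$ be a thin neighborhood of $\overline\gamma$ in $\overline\Omega$, to be shrunk when needed. Fix a continuous function $\varphi$ on $U$ with $\nabla\varphi=\dot\gamma/2$ along $\gamma$ and $\varphi\circ\sigma=S-\varphi$, as follows. Over the boundary arcs it is a smooth function of $x'$, equal to $\phi_\ell$ for $s\le s_1$. Over each closed flight it is smooth, and constant on the two hypersurfaces where it meets the previous pieces.

The level sets of $\varphi$ are called \emph{slices}. They are labelled by the time $s$ at which $\gamma$ crosses them, and we take $\Gamma_i$ inside the slice $s_i$. The part of $U$ over the boundary arcs and the wells is the \emph{collar} $\mathcal C=\mathcal B\times[0,\delta)$, with $\mathcal B\subset\partial\Omega$. We set $F=F(x',\nabla'\varphi)\ge c$ in $\mathcal C$ and $F=0$ elsewhere. For a function $f$, we let $f^\circ=f(x',0)$ in $\mathcal C$ and $f^\circ=f$ elsewhere.

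\begin{lemma}\label{weight}
There are real Lipschitz functions $\Phi,\Phi_1$ on $\overline\Omega$, smooth on each of the closed parts into which the slices $s_i$ cut $U$, such that $W:=V-|\nabla\Phi|^2$ satisfies the following.
\begin{itemize}
\item[(i)] $W\ge c$ outside any given neighborhood of $\overline\gamma$, and $W\ge c\dist(\cdot,\gamma)^2$ near any given compact arc of $\gamma$. Moreover $\Phi=\varphi$ on $\gamma$, and $|\nabla\Phi-\nabla\varphi|^2\le CW$ in $U$.
\item[(ii)] In $\mathcal C$ one has $\Phi=\Phi^\circ+\kappa(x')t^2$, $\Phi_1=\Phi_1^\circ$ and
\begin{equation}\label{W}
W=W^\circ+tF+\OO(t\sqrt{W^\circ}+t^2),\qquad W\ge c(W^\circ+t).
\end{equation}
\item[(iii)] $2\nabla\Phi\cdot\nabla\Phi_1=zF^{2/3}-e_0+\OO(\sqrt W)$ in $U$.
\item[(iv)] Near $x_\ell$ one has $\kappa=0$ and $\Phi_1=\phi_{\ell,1}$, and $\phi_\ell-\Phi$ is non-negative and flat at $x_\ell$.
\end{itemize}
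The pair $(S-\Phi\circ\sigma,\,S_1-\Phi_1\circ\sigma)$ has the same properties.
\end{lemma}

\begin{proof}
\emph{The end pieces.} On $\{\phi_\ell<c\}\subset\partial\Omega$, choose a smooth $g_0\ge0$ which vanishes exactly on $\overline\gamma$, is flat at $x_\ell$, and has a non-degenerate transversal Hessian along $\gamma$. A rapidly convergent sum of functions supported away from $x_\ell$ will do. With $X=2\nabla'\phi_\ell$, the function $g=\int_0^\infty e^r\,g_0\circ e^{-rX}\,dr$ is smooth, flat at $x_\ell$, zero on $\gamma$, and $Xg=g+g_0$. Since $g\ge0$, we have $|\nabla'g|^2\le Cg$. For small $\eta>0$, the function $\Phi^\circ=\phi_\ell-\eta g$ therefore satisfies
\[
W^\circ=\eta(g+g_0)-\eta^2|\nabla'g|^2\ge\tfrac\eta2(g+g_0).
\]
We use it for $s\le s_1$, and we use $S-\Phi^\circ\circ\sigma$ for $s\ge s_q$.

\emph{The values on the $\Gamma_i$.} Let $f_1,f_q$ be the values just obtained on $\Gamma_1,\Gamma_q$. In coordinates centered on $\gamma$, define successively, for $i+1<q$,
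\[
f_{i+1}(y')=\min_{y\in\Gamma_i}\big(f_i(y)+\mathsf d_i(y,y')\big)-\eta|y'|^2.
\]
For small $\eta$, Gaussian elimination in $\mathcal L''>0$ shows that each function $f_i(y)+\mathsf d_i(y,y')-f_{i+1}(y')$, $1\le i<q$, has a non-degenerate minimum $0$ at the origin. At a take-off extend $f_i$ to the whole slice by $f_i+\kappa_0t^2$, and at a landing by $f_i-\kappa_0t^2$. For large $\kappa_0$, the minimum remains non-degenerate on the adjacent piece of flight. Let $\kappa(x')$ be smooth, equal to these values $\pm\kappa_0$ near the junctions and to $0$ on the end pieces.

\emph{The other pieces.} We work in $\partial\Omega$ or in $\R^d$, according to the piece. As it has no conjugate points, the second variation of $f_i(\text{start})+\text{length}-f_{i+1}(\text{end})$ is positive definite. Hence there are no focal points, and the solutions $\phi',\phi''$ of $|\nabla\phi|^2=V$ with data $f_i$, $f_{i+1}$ and gradient $\dot\gamma/2$ on $\gamma$ are smooth near the piece. The same positivity gives $\phi'-\phi''\ge c\dist(\cdot,\gamma)^2$. Take $(1-\chi)\phi'+\chi\phi''$ with $\chi=(s-s_i)/(s_{i+1}-s_i)$. By convexity of the squared norm,
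\[
W\ge\frac{\phi'-\phi''}{s_{i+1}-s_i}-C\dist(\cdot,\gamma)^3\ge c\dist(\cdot,\gamma)^2.
\]
Adding $\kappa t^2$ in the collar, we obtain $\Phi$ on a neighborhood $U_0$ of $\overline\gamma$. Formula \eqref{W} follows from the expression of $|\nabla\Phi|^2$ and from $|\nabla'\Phi^\circ-\nabla'\varphi|^2\le CW^\circ$.

\emph{Extension to $\overline\Omega$.} Choose a continuous $w:\overline\Omega\to[0,1]$, positive outside $\overline\gamma$, with $Vw\le W$ in $U_0$. Let $\tilde{\mathsf d}$ be the distance for the metric $(1-\eta'w)V\,dx^2$. Along a path in $U_0$, the variation of $\Phi$ is at most the length for this metric. By Assumption \ref{A2}(a), a path which joins $x,\tilde x\in\overline\gamma$ and leaves $U_0$ has Agmon length at least $|\Phi(x)-\Phi(\tilde x)|+c$. So $|\Phi(x)-\Phi(\tilde x)|\le\tilde{\mathsf d}(x,\tilde x)$ on $U\times U$, if $\eta'$ and $U\subset U_0$ are small. The function $\inf_{\tilde x\in U}(\Phi(\tilde x)+\tilde{\mathsf d}(\tilde x,\cdot))$ extends $\Phi|_U$ and satisfies $W\ge\eta'wV$.

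Finally, let $\Phi_1$ equal $\phi_{\ell,1}$ near $x_\ell$, $S_1-\phi_{\ell,1}\circ\sigma$ near $x_r$, and $\int_{-\infty}^s(zF^{2/3}-e_0)$ at $\gamma(s)$. Extend it with the stated regularity, independently of $t$ in $\mathcal C$. Then (iii) follows from (i).
\end{proof}

Set $\Theta_0=\lambda\Phi+\lambda^{1/3}\Phi_1$. The \emph{simple-well operator} is $H_\ell=H+\lambda^2\Sigma$. Here $\Sigma\ge0$ is smooth, positive at $x_r$ and independent of $t$ in $\mathcal C$. Its support is so close to $x_r$ that it misses $\gamma((-\infty,s_q+1])$ and that $\Phi\ge3S/4$ on it.

\subsection{The elliptic estimate}

On $L^2(\R_+)$, with the given boundary condition, consider
\[
\mathcal A=-e^{-i\beta}\partial_\tau^2+e^{i\beta}\tau-e^{i\beta/3}z.
\]
Let $\mathfrak a$ be its form and $\mathcal H$ its form domain, with $\|v\|_{\mathcal H}^2=\|v'\|^2+\|\sqrt\tau v\|^2\ge z\|v\|^2$. This operator is sectorial with compact resolvent. Its eigenvalues are the numbers $e^{i\beta/3}(z_j-z)$, where $-z_j$ runs over the zeros of $\Ai$ or $\Ai'$. Its kernel is spanned by $\mathsf e_\beta=\Ai(e^{2i\beta/3}\tau-z)$. As $\int\mathsf e_\beta^2=e^{-2i\beta/3}\mathsf N^2\neq0$, the eigenvalue $0$ is algebraically simple, with Riesz projector $\Pi v=\mathsf e_\beta\int v\mathsf e_\beta/\int\mathsf e_\beta^2$. The next lemma is proved in Appendix \ref{app}.

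\begin{lemma}\label{sym}
There is a selfadjoint operator $K$ of finite rank, whose range consists of Schwartz functions in $\mathcal H$, such that $1+K\ge\frac12$ and
\[
\Re\mathfrak a(v,(1+K)v)\ge c\|v-\Pi v\|_{\mathcal H}^2,\qquad v\in\mathcal H.
\]
\end{lemma}

We let $K$ and $\Pi$ act on each normal fiber of $\mathcal C$ through the dilation $\tau=k^{2/3}F(x')^{1/3}t$. Put
\begin{gather*}
\chi(x')=\min\big(1,k^{1/3}\dist(x',\partial\Omega\setminus\mathcal B)\big),\qquad Z=\{x\in\mathcal C:\chi<1\},\\
\mathcal N(v)^2=\|\nabla'v\|_{L^2(\mathcal C)}^2+k^{4/3}\|v-\Pi v\|_{L^2(\mathcal C)}^2+k^2\|\sqrt{W^\circ}v\|^2_{L^2(\Omega)}.
\end{gather*}
The next proposition also applies in the \emph{unweighted case}, where $\Phi=0$, $\mathcal B$ is a small neighborhood of the two wells and $F=\partial_{\mathbf n}V$ on $\mathcal B$. In both cases $(H,W)$ may be replaced by $(H_\ell,W+\Sigma)$, since \eqref{W} still holds.

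\begin{proposition}[Elliptic estimate]\label{ell}
Given $R>0$, there are $c,C>0$ with the following property. Let $|E|\le Rk^{4/3}$ and $\Re\nu\le R$. Let $G$ be a complex Lipschitz function, independent of $t$ in $\mathcal C$, with $|\nabla G|\le k^{2/3}$. Set $\Theta=\lambda\Phi+G$ and
\[
B=\Big[k^{4/3}\cos(\tfrac\beta3)(zF^{2/3}-e_0)-2k\nabla\Phi\cdot\nabla\Re G+ck^2W\Big]^\circ-C\big(k+|\nabla G|^2+k^{4/3}\mathbf 1_Z\big).
\]
Then, for $u$ in the domain of $H$ and $v=e^\Theta u$,
\[
c\,\mathcal N(v)^2+c\int_\Omega B_+|v|^2\le\|e^\Theta(H-E)u\|\,\|v\|+\int_\Omega B_-|v|^2.
\]
\end{proposition}

\begin{proof}
Put $\mathsf m=2k\nabla\Phi\cdot\nabla G+e^{-i\beta}E$. For $w$ in the form domain, $e^{-i\beta}\langle e^\Theta(H-E)u,w\rangle$ is the integral of
\begin{equation}\label{dens}
e^{-i\beta}\nabla v\cdot\nabla\bar w+(k\nabla\Phi+e^{-i\beta}\nabla G)\cdot(\bar w\nabla v-v\nabla\bar w)+\big(e^{i\beta}k^2W-\mathsf m-e^{-i\beta}\nabla G\cdot\nabla G\big)v\bar w.
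\end{equation}
Let $\vartheta_1^2+\vartheta_2^2=1$ be a smooth partition of unity in the variable $k^{1/3}t$, with $\vartheta_1=1$ near $0$ and compactly supported. Set $v_j=\vartheta_jv$ in $\mathcal C$. We take
\[
w=v+w_1,\qquad w_1=\chi\vartheta_1Kv_1,
\]
so that $\|w\|\le C\|v\|$. Outside $\mathcal C$ we have $w=v$ and the term with $k\nabla\Phi$ is imaginary. There the real part of \eqref{dens} is at least $(B+ck^2W)|v|^2$.

Now fix $x'\in\mathcal B$. Until the end of the proof, norms and scalar products are those of $L^2(dt)$. Set
\[
\mathcal E(f)=\|\partial_tf\|^2+k^2F\|\sqrt tf\|^2,\qquad
n=\|\nabla'v\|^2+k^2W^\circ\|v\|^2+\mathcal E(v_1-\Pi v_1)+\mathcal E(v_2).
\]
Call a term \emph{harmless} if, for each $\eta>0$ and large $k$, its modulus is at most
\[
\eta n+C_\eta\big(k+|\nabla G|^2+k^{4/3}\mathbf 1_Z\big)\|v\|^2.
\]
Since $\mathcal E(\Pi v_1)\le Ck^{4/3}\|v\|^2$, the term $k^{-1/3}\mathcal E(v)$ is harmless. Hence so are $k^{1/3}\|v\|\|\nabla v\|$, $k^{5/3}\|\sqrt tv\|^2$ and $k^{4/3}\|v_2\|^2$. So is $k^{4/3}\sqrt{W^\circ}\|v\|^2$.

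Consider first the contribution of $v$ to $w$. The localization error for $\vartheta_1,\vartheta_2$ is $\OO(k^{2/3})\|v\|^2$. Freezing $\mathsf m\,dx$ at $t=0$ costs $\OO(k^{5/3})\|\sqrt tv\|^2$. On $\supp\vartheta_1$ we use \eqref{W} with $t\sqrt{W^\circ}\le\eta W^\circ+C_\eta k^{-1/3}t$, and on $\supp\vartheta_2$ we use $W\ge c(W^\circ+t)$. Up to harmless terms, the real part of this contribution is thus at least
\begin{equation}\label{part1}
\begin{split}
&\cos\beta\,\big(\|\nabla'v_1\|^2+k^2W^\circ\|v_1\|^2+\mathcal E(v_1)\big)\\
&\qquad+c\big(\|\nabla'v_2\|^2+k^2W^\circ\|v_2\|^2+\mathcal E(v_2)\big)-\Re\mathsf m^\circ\|v\|^2.
\end{split}
\end{equation}

Consider next $w_1$. Since $K$ has a Schwartz kernel,
\[
\|w_1\|+k^{-2/3}\|\partial_tw_1\|\le C\|v\|,\qquad\|\nabla'w_1-\chi\vartheta_1K\nabla'v_1\|\le C(1+k^{1/3}\mathbf 1_Z)\|v\|.
\]
Multiplying any of these functions by $t$ gains a factor $k^{-2/3}$, and the terms containing $\partial_t\vartheta_1$ gain $\OO(k^{-\infty})$. Freeze the coefficients of \eqref{dens} at $t=0$, keeping only the term $tF$ of $W$. As $\partial_t\Phi=\OO(t)$, the error is at most
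\[
C\big(k^{-2/3}\|\nabla'v\|^2+k^{1/3}\|v\|\|\nabla v\|+(k+k^{4/3}\sqrt{W^\circ})\|v\|^2\big),
\]
which is harmless. The terms where $\nabla'$ falls on $\chi K$ are harmless, and so are those containing $\nabla G$ outside $\mathsf m$. What remains of the first order term is
$\chi k\nabla'\Phi^\circ\cdot(\langle\nabla'v_1,Kv_1\rangle-\langle v_1,K\nabla'v_1\rangle)$,
which is imaginary. Up to harmless terms, the real part of the contribution of $w_1$ is therefore $\chi$ times
\begin{equation}\label{part2}
\begin{split}
&\cos\beta\,\big(\langle\nabla'v_1,K\nabla'v_1\rangle+k^2W^\circ\langle v_1,Kv_1\rangle\big)-\Re\mathsf m^\circ\langle v_1,Kv_1\rangle\\
&\qquad+\Re\big(e^{-i\beta}\langle\partial_tv_1,\partial_tKv_1\rangle+e^{i\beta}k^2F\langle tv_1,Kv_1\rangle\big).
\end{split}
\end{equation}

Add the two contributions. We have $1+\chi K\ge\frac12$. By Lemma \ref{sym}, the Airy terms in $v_1$ sum to at least
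\[
c\,\mathcal E(v_1-\Pi v_1)+k^{4/3}\cos(\tfrac\beta3)zF^{2/3}\langle v_1,(1+\chi K)v_1\rangle-Ck^{4/3}\mathbf 1_Z\|v\|^2.
\]
Moreover $\langle v,w\rangle=\langle v_1,(1+\chi K)v_1\rangle+\|v_2\|^2$ is comparable to $\|v\|^2$. After absorbing the harmless terms, the total is at least $cn+B\langle v,w\rangle$. Since $n\ge ck^{4/3}\|v-\Pi v\|^2$, integration in $x'$ ends the proof.
\end{proof}

For $\Theta=\Theta_0$, Lemma \ref{weight}(iii) and the inequality $k^{4/3}\sqrt W\le\eta k^2W+C_\eta k^{2/3}$ give
\begin{equation}\label{B0}
B\ge ck^2W^\circ-C(k+k^{4/3}\mathbf 1_Z).
\end{equation}

\begin{corollary}[Agmon estimate]\label{agmon}
Let $\nu$ be bounded. There is $C$ such that, for every non-decreasing Lipschitz function $\varrho\ge0$, every $k\ge k_0(\varrho)$ and every $u$ in the domain of $H$,
\[
\|k^{-\varrho(\varphi)}e^{\Theta_0}u\|\le k^C\big(\|k^{-\varrho(\varphi)}e^{\Theta_0}(H_\ell-E)u\|+\|u\|\big).
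\]
Here $\varphi$ is extended to $\overline\Omega$ as the square of a Lipschitz function.
\end{corollary}

\begin{proof}
Apply Proposition \ref{ell} to $H_\ell$ with
\[
G=\lambda^{1/3}\Phi_1-M\log(1+k\varphi)-M\sum_{s\in\mathcal J}\arctan\big(k^{1/3}(\varphi-\varphi(\gamma(s)))\big)-\varrho(\varphi)\log k.
\]
Near $x_r$, and away from $\overline\gamma$, we have $W+\Sigma\ge c$ and so $B\ge ck^2$. Elsewhere $(\nabla\Phi\cdot\nabla\varphi)^\circ\ge c\varphi$, and $Z$ lies within $\OO(k^{-1/3})$ of the slices $s\in\mathcal J$. If in addition $k\varphi\ge M^2$, then $|\nabla G|^2\le Ck$ with $C$ independent of $M$, and \eqref{B0} gives $B\ge(cM-C)(k+k^{4/3}\mathbf 1_Z)$. This exceeds $k$ for a fixed large $M$. On the remaining set, $B\ge-Ck$ and $|e^\Theta|\le C$. Hence $\|e^\Theta u\|\le C(\|e^\Theta(H_\ell-E)u\|+\|u\|)$. The terms with $M$ change the weight by a fixed power of $k$ at most.
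\end{proof}

\subsection{Forward and backward waves}

Let $\nu$ be bounded, and let $I\subset(s_1-1,s_q+1)$ be an open interval.

\begin{definition}
A family $u=u_k$ is \emph{tempered} if $e^{\Theta_0}u=\OO(k^C)$ in $L^2_{\rm loc}$ for some $C$, and \emph{negligible} if $e^{\Theta_0}u=\OO(k^{-\infty})$ in $L^2_{\rm loc}$. A \emph{forward wave along $I$} is a tempered family in $H^2_{\rm loc}$ of a neighborhood of $\gamma(I)$ in $\overline\Omega$, satisfying the boundary condition, with $(H-E)u$ negligible. \emph{Backward waves} are defined in the same way with $e^{-\Theta_0}$.
\end{definition}

By the last sentence of Lemma \ref{weight}, every statement on forward waves has a backward counterpart. Let $u$ be a forward wave, $v=e^{\Theta_0}u$, and let $\chi_1,\chi_2$ be cutoffs with $\chi_2=1$ near $\supp\chi_1$. Formula \eqref{dens} gives the Caccioppoli inequality $\|\chi_1\nabla v\|\le Ck\|\chi_2v\|+\OO(k^{-\infty})$. So $\nabla u$ is tempered, and it is negligible where $u$ is. It also follows that
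\begin{equation}\label{comm}
\|e^{\Theta_0}(H-E)\chi_1u\|\le Ck\|\chi_2v\|+\OO(k^{-\infty}).
\end{equation}

\begin{lemma}\label{prop}
A forward wave is negligible outside $\gamma$. If it is negligible near $\gamma(s_0)$ for some $s_0\in I$, then it is negligible near $\gamma(s)$ for every $s>s_0$ in $I$.
\end{lemma}

\begin{proof}
If $W\ge c$ on $\supp\chi_1$, then \eqref{dens} and \eqref{comm} give $\|\chi_1v\|\le Ck^{-1}\|\chi_2v\|+\OO(k^{-\infty})$, and we iterate. For the second claim, pick $s'>s$ in $I$. Let $\chi_1=1$ near $\gamma([s_0,s'])$, with support close to this arc. Then $(H_\ell-E)\chi_1u$ is tempered, and it is negligible except beyond the slice $s'$. Also $\|\chi_1u\|$ is exponentially small. Apply Corollary \ref{agmon} with $\varrho=0$ up to slightly after the slice $s$, and $\varrho$ arbitrarily large beyond the slice $s'$.
\end{proof}

We may thus cut off waves transversally to $\gamma$. If $u$ is a forward wave and $w$ a backward wave along $I$, define their \emph{flux}
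\[
\mathcal W(u,w)=\int_{\text{slice }s}(u\nabla w-w\nabla u)\cdot\frac{\nabla\varphi}{|\nabla\varphi|}.
\]
By Green's formula, it is independent of $s\in I$ modulo $\OO(k^{-\infty})$. Averaging in $s$ shows that it is $\OO(k^{-\infty})$ if one of the waves is negligible.

\section{Creeping waves and the low-lying spectrum}\label{s:well}

\subsection{Formal solutions}

A \emph{free ray} is a solution of $\dot x=2\xi$, $\dot\xi=\nabla V$ with $|\xi|^2=V$. A \emph{boundary ray} is the analogous curve in the Riemannian manifold $\partial\Omega$.

Let $\phi_0,\phi_1$ be real functions on an open subset of $\partial\Omega$ with
\begin{equation}\label{eik}
|\nabla'\phi_0|^2=V,\qquad2\nabla'\phi_0\cdot\nabla'\phi_1=z\mathsf F^{2/3}-e_0,\qquad\mathsf F:=F(x',\nabla'\phi_0)>0.
\end{equation}
Set $\zeta=\lambda^{2/3}t$, $X=\mathsf F^{1/3}\zeta-z$ and $\mathsf e=\mathsf N^{-1}\mathsf F^{1/6}\Ai(X)$, so that $\int_0^\infty\mathsf e^2d\zeta=1$. Let $\mathscr P$ be the space of functions $P_1\Ai(X)+P_2\Ai'(X)$, where $P_1,P_2$ are polynomials in $X$ with coefficients smooth in $x'$. Given $\nu\sim\sum\nu_j\epsilon^j$, a \emph{creeping wave} is a formal solution of $(H-E)u=0$ of the form
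\begin{equation}\label{creep}
u\sim e^{-\lambda\phi_0-\lambda^{1/3}\phi_1}\sum_{j\ge0}\epsilon^ju_j(x',\zeta),
\end{equation}
where each $u_j\in\mathscr P$ satisfies the boundary condition. Its \emph{amplitudes} are $f_j=\int_0^\infty u_j\mathsf e\,d\zeta$. Since $|\arg\zeta|<\pi/3$, the elements of $\mathscr P$ are $\OO(e^{-c|\zeta|^{3/2}})$. We identify \eqref{creep} with a Borel sum having this decay.

Conjugation by the exponential turns $H-\lambda^{4/3}e_0$ into $\epsilon^{-4}\sum\epsilon^jL_j$, where the $L_j$ are real operators preserving $\mathscr P$ and
\[
L_0=-\partial_\zeta^2+\mathsf F\zeta-z\mathsf F^{2/3},\qquad L_1=2\nabla'\phi_0\cdot\nabla'+\Delta'\phi_0.
\]
The operator $L_0$ maps $\mathscr P$ onto itself. Indeed,
\[
(\partial_X^2-X)(P_1\Ai+P_2\Ai')=(P_1''+2XP_2'+P_2)\Ai+(2P_1'+P_2'')\Ai',
\]
and $2X\partial_X+1-\frac12\partial_X^3$ is invertible on polynomials. By Green's formula, a solution of $L_0u=g$ in $\mathscr P$ satisfies the boundary condition exactly when $\int g\mathsf e\,d\zeta=0$. Since $\int\mathsf e\nabla'\mathsf e\,d\zeta=0$, the equations for the $u_j$ reduce to $u_0=f_0\mathsf e$ and
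\begin{equation}\label{transp}
(L_1-\nu_0)f_0=0,\qquad(L_1-\nu_0)f_j=\nu_jf_0+(\text{terms determined earlier}),\quad j\ge1.
\end{equation}
Thus, away from the wells, a creeping wave is determined by its phases and amplitudes on one slice, and these amplitudes are arbitrary.

Near $x_\ell$ take $(\phi_0,\phi_1)=(\phi_\ell,\phi_{\ell,1})$. Here $\Delta'\phi_\ell(x_\ell)=\nu_0$. We solve \eqref{transp} with $f_0(x_\ell)=1$, choosing $\nu_j\in\R$ so that each right-hand side vanishes at $x_\ell$. This fixes the $\nu_j$ for the rest of the paper. After a cutoff near $x_\ell$ we obtain $u^{\rm wkb}$ and $E^{\rm wkb}$ with $(H-E^{\rm wkb})u^{\rm wkb}=\OO(k^{-\infty})$ in $L^2$.

We shall use Laplace's method in the following form. If $g_0,g_1$ are real and $g_0$ has a unique, non-degenerate minimum at $y_0\in\R^n$, then
\begin{equation}\label{laplace}
\int e^{-\lambda g_0-\lambda^{1/3}g_1}a\,dy\sim\Big(\frac{2\pi}\lambda\Big)^{n/2}e^{-\lambda g_0(y_0)-\lambda^{1/3}g_1(y_0)}\Big(\frac{a(y_0)}{\sqrt{\det g_0''(y_0)}}+\sum_{j\ge1}c_j\epsilon^j\Big),
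\end{equation}
smoothly in parameters. This follows by Taylor expansion at the scale $k^{-1/2}$. Odd monomials integrate to zero, so only integer powers of $\epsilon$ occur. In particular, after rotating the $\zeta$-integral to $\R_+$,
\begin{equation}\label{norm}
\int_\Omega(u^{\rm wkb})^2\sim\lambda^{-2/3}\prod_{j=1}^{d-1}\Big(\frac\pi{\lambda\omega_j}\Big)^{1/2}\Big(1+\sum_{j\ge1}c_j\epsilon^j\Big),\qquad c_j\in\R.
\end{equation}

\subsection{Resolvent bounds}

Let $H_\pm$ be the restrictions of $H$ to even and odd functions.

\begin{proposition}\label{spec}
Let $\bullet\in\{\ell,+,-\}$. In the half-plane $\Re\nu\le\nu_0+\omega_1$, the operator $H_\bullet$ has exactly one eigenvalue $E_\bullet$. It is algebraically simple, and $E_\bullet=E^{\rm wkb}+\OO(k^{-\infty})$. Its Riesz projector $\mathsf P_\bullet$ is uniformly bounded, and
\begin{equation}\label{riesz}
\|(1-\mathsf P_\bullet)u\|\le Ck^{-1}\|(H_\bullet-E)u\|\qquad\text{if }|\nu-\nu_0|\le\omega_1/2.
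\end{equation}
\end{proposition}

\begin{proof}
The numerical range of $e^{-i\beta}H_\bullet$ lies in $\{|\arg|\le|\beta|\}$, so the eigenvalues in this half-plane are $\OO(k^{4/3})$. Consider a sequence $k\to\infty$, values $E=\OO(k^{4/3})$ in the half-plane, and unit vectors $u$ with $(H_\bullet-E)u=\lambda f$ and $\|f\|\le C$.

Proposition \ref{ell}, in the unweighted case with $G=0$, gives $\mathcal N(u)^2\le Ck$. Rescale $u$ unitarily to the variables $\tau$ and $Y=\sqrt k\,x'$, using principal normal coordinates at $x_\ell$. Then $u-\Pi u\to0$, and the coefficient of $\mathsf e_\beta$ is bounded in $\{g:g,\nabla g,Yg\in L^2\}$. A subsequence therefore converges in $L^2$ to some $g(Y)\mathsf e_\beta(\tau)$. No mass is lost, except for the mirror image at $x_r$ when $\bullet=\pm$. So $g\ne0$.

Let $\mathcal O=-e^{-i\beta}\Delta_Y+e^{i\beta}\sum\omega_j^2Y_j^2$. For $\tilde g\in C_c^\infty(\R^{d-1})$ we have, after a cutoff in $t$,
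\[
\lambda^{-1}(H-\lambda^{4/3}e_0)(\tilde g\,\mathsf e_\beta)=(\mathcal O\tilde g)\mathsf e_\beta+\OO(k^{-1/6}).
\]
Pair the equation for $u$ bilinearly with $\tilde g\,\mathsf e_\beta$. Since $g\neq0$, this shows that $\nu$ is bounded. Along a subsequence, $(\mathcal O-\lim\nu)g$ is then the coefficient of $\mathsf e_\beta$ in the weak limit of $\Pi f$. The spectrum of $\mathcal O$ consists of the numbers $\sum(2n_j+1)\omega_j$ with integers $n_j\ge0$, and $\nu_0$ is algebraically simple \cite{Sj}.

Taking $f\to0$, we see that the eigenvalues in the half-plane satisfy $\nu\to\nu_0$, and that the resolvent is $\OO(k^{-1})$ on the circle $|\nu-\nu_0|=\omega_1$. The projector $\mathsf P_\bullet$ for this circle is thus bounded, $(H_\bullet-E)\mathsf P_\bullet=\OO(k)$ for $E$ inside it, and Cauchy's formula gives \eqref{riesz}.

If the rank were at least $2$, there would be orthonormal $u_1,u_2$ with $(H_\bullet-E_1)u_1=0$ and $(H_\bullet-E_2)u_2=\OO(k)u_1$. Their limits would be two orthogonal generalized eigenvectors of $\mathcal O$ for $\nu_0$, which is impossible. Finally, apply \eqref{riesz} to $u^{\rm wkb}$ or to $u^{\rm wkb}\pm u^{\rm wkb}\circ\sigma$. This shows that the rank is $1$, and then that $E_\bullet-E^{\rm wkb}=\OO(k^{-\infty})$.
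\end{proof}

From now on $E=E_\ell$ and $\psi_\ell=\mathsf P_\ell u^{\rm wkb}$.

\begin{corollary}\label{start}
The eigenfunction $\psi_\ell$ is tempered on $\overline\Omega$ and negligible outside $\overline\gamma$. The difference $\psi_\ell-u^{\rm wkb}$ is negligible near $x_\ell$.
\end{corollary}

\begin{proof}
The first sentence follows from Corollary \ref{agmon} with $\varrho=0$, and from the first part of the proof of Lemma \ref{prop}. By \eqref{riesz}, $\|\psi_\ell-u^{\rm wkb}\|=\OO(k^{-\infty})$. By Lemma \ref{weight}(iv), $(H_\ell-E)u^{\rm wkb}$ is tempered, and it is negligible on $\{\varphi<c\}$ for some $c>0$. Apply Corollary \ref{agmon} to $\psi_\ell-u^{\rm wkb}$, with $\varrho=0$ on $[0,c/3]$ and $\varrho$ arbitrarily large beyond $c/2$.
\end{proof}

\section{WKB approximation along the geodesic}\label{s:wkb}

A \emph{free wave} is an ordinary WKB solution $e^{-\lambda\phi_0-\lambda^{1/3}\phi_1}\sum\epsilon^jf_j(x)$ of $(H-E)u=0$ in an open subset of $\R^d$. Its phases and leading amplitude satisfy
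\[
|\nabla\phi_0|^2=V,\qquad2\nabla\phi_0\cdot\nabla\phi_1=-e_0,\qquad(2\nabla\phi_0\cdot\nabla+\Delta\phi_0-\nu_0)f_0=0.
\]
A creeping or free wave defined near an arc of $\gamma$ is \emph{admissible} if $\phi_0=\Phi$ and $\phi_1=\Phi_1$ on $\gamma$, and $\phi_0-\Phi\ge c\dist(\cdot,\gamma)^2$ locally. An \emph{admissible family} depends smoothly on a small real parameter $p$, is admissible for $p=0$, and satisfies $\partial_p\phi_0|_{p=0}=0$ on $\gamma$. Statements about families are uniform for
\begin{equation}\label{range}
|p|\le\sqrt{(\log k)/k}.
\end{equation}

\subsection{Phases along broken rays}

\begin{lemma}\label{rays}
Let $x(r)$, $0\le r\le r_1$, be a $C^1$ path in $\overline\Omega$ made of at most one boundary ray and one free ray, with $\dot x=2\xi$. Suppose that it is $C^1$-close to a subarc of a fixed compact arc of $\gamma$. Let $\dot\phi_0=2V$ along it, and let $\dot\phi_1$ equal $zF(x,\xi)^{2/3}-e_0$ on the boundary ray and $-e_0$ on the free ray.

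Then the increment $D$ of $\phi_0-\Phi$ is non-negative, and the increment of $\phi_1-\Phi_1$ is $\OO(D^{1/3})$. If $r_1$ is bounded below, then $D\ge c\dist(x(r_1),\gamma)^2$.
\end{lemma}

\begin{proof}
We have $D=\int e\,dr$, where $e=2V-2\xi\cdot\nabla\Phi=W+|\xi-\nabla\Phi|^2$. Let $s(r)$ be the slice containing $x(r)$. By Lemma \ref{weight}(i), the quantities $x-\gamma(s)$, $\dot x-\dot\gamma(s)$ and $\dot s-1$ are $\OO(\sqrt e)$. So $x-\gamma(s)$ is $\OO(\sqrt D)$ in $H^1(0,r_1)$, which gives the last claim.

Let $T$ be the set of times at which exactly one of $x(r)$ and $\gamma(s(r))$ lies on $\partial\Omega$. It consists of a bounded number of intervals. By Lemma \ref{weight}(iii), the derivative of $\phi_1-\Phi_1$ is $\OO(\sqrt e+\mathbf 1_T)$. A free ray tangent to $\partial\Omega$ satisfies, at the point of tangency,
\begin{equation}\label{tt}
\ddot t=2F(x,\xi).
\end{equation}
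Hence, on each interval of $T$, one of the functions $\frac d{dr}t(x(r))$ and $(t\circ\gamma)'(s(r))$ vanishes, while the other has derivative at least $c$. Their difference is $\OO(\sqrt e)$, so $|T|^3\le CD$. The increment of $\phi_1-\Phi_1$ is thus $\OO(D^{1/2}+D^{1/3})=\OO(D^{1/3})$.
\end{proof}

The lemma has two consequences. First, admissible phases remain smooth and admissible up to and including the end of their boundary arc or flight. Indeed, the transversal Hessian of $\phi_0$ along $\gamma$ solves a Riccati equation, and can blow up in forward time only by becoming unbounded below. The inequality $\phi_0\ge\Phi$ excludes this.

Second, for an admissible family, one has $\phi_0-\Phi\ge c\dist(\cdot,\gamma)^2-C|p|^2$ and $\phi_1-\Phi_1=\OO(\dist(\cdot,\gamma)+|p|)$ on an initial slice. Since $ckD-C(kD)^{1/3}$ is bounded below, we get at all later points of the broken rays
\begin{equation}\label{temp}
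\Re\big(\lambda\phi_0+\lambda^{1/3}\phi_1-\Theta_0\big)\ge-C(1+k|p|^2).
\end{equation}

\subsection{Take-off}\label{s:takeoff}

\begin{proposition}\label{takeoff}
An admissible creeping wave extends to a forward wave along the rest of its boundary arc and along the next flight. On the flight it equals $\lambda^{-1/6}$ times an admissible free wave, whose rays are the free rays tangent to the boundary rays of the creeping wave. The same holds for admissible families.
\end{proposition}

\begin{proof}
\emph{Phases.} Extend $\phi_0,\phi_1$ on $\partial\Omega$ slightly past the take-off. Let $x(x',r)$ be the free ray with initial data $(x',\nabla'\phi_0(x'))$. On the manifold $\Lambda$ of the pairs $(x',r)$, set
\[
\phi_0=\phi_0(x')+\int_0^r2V\,dr,\qquad\phi_1=\phi_1(x')-e_0r.
\]
Then $d\phi_0=\xi\cdot dx$. By \eqref{tt}, $t=\mathsf Fr^2+\OO(r^3)$ and $\xi\cdot\nabla t=\mathsf Fr+\OO(r^2)$. So the projection of $x$ on $\partial\Omega$ and $\operatorname{sgn}(r)\sqrt t$ are coordinates on $\Lambda$ near $r=0$. By Whitney's theorem, smooth functions which are even in the last coordinate are smooth functions on $\overline\Omega$. Separating even and odd parts, we write
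\[
\phi_0=\theta_0+\tfrac23\varsigma^3,\qquad\phi_1=\theta_1+\varsigma\rho_1,\qquad\rho_0=\varsigma^2,
\]
where $\varsigma=\mathsf F^{2/3}r+\OO(r^2)$ is odd and $\theta_j,\rho_j$ are smooth up to the boundary. We have $\rho_0=\mathsf F^{1/3}t+\OO(t^2)$ and $\partial_t\theta_0=0$ on $\partial\Omega$. At $r=0$,
\begin{equation}\label{dr}
\partial_r=2\nabla'\phi_0\cdot\nabla'+\mathsf F^{2/3}\partial_\varsigma.
\end{equation}
Applying this to $\phi_1$ and using \eqref{eik}, we find $\rho_1=-z$ on $\partial\Omega$.

Put $\theta=\theta_0+\epsilon^2\theta_1$ and $\rho=\rho_0+\epsilon^2\rho_1$. For fixed $t>0$, $\theta\pm\frac23\rho^{3/2}=\phi_0+\epsilon^2\phi_1+\OO(\epsilon^4)$ on the two sheets of $\Lambda$. Adding and subtracting the eikonal equations on these sheets gives
\begin{equation}\label{lud}
\nabla\theta\cdot\nabla\theta+\rho\,\nabla\rho\cdot\nabla\rho=V-\epsilon^2e_0+\OO(\epsilon^4),\qquad\nabla\theta\cdot\nabla\rho=\OO(\epsilon^4),
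\end{equation}
as identities between polynomials in $\epsilon^2$ with smooth coefficients. The coefficient of $\epsilon^2$ in the second one shows that $\partial_t\theta_1=0$ on $\partial\Omega$.

\emph{Amplitudes.} Following \cite{LBL}, we look for
\begin{equation}\label{ansatz}
u=e^{-\lambda\theta}\big(a\Ai(\lambda^{2/3}\rho)+\epsilon\,b\Ai'(\lambda^{2/3}\rho)\big),\qquad(a,b)\sim\sum\epsilon^j(a_j,b_j).
\end{equation}
On the pair $(a,b)$, the gradient acts as $\nabla-\lambda\Xi$, where $\Xi(a,b)=(a,b)\nabla\theta-(\rho b,a)\nabla\rho$. By \eqref{lud}, $\lambda^{-1}(H-E)$ acts as a formal series in $\epsilon$ of differential operators with smooth coefficients. Its leading term is $2\Xi\cdot\nabla+\operatorname{div}\Xi-\nu_0$, taken at $\epsilon=0$. Identify $(a,b)$ with the function $a-\varsigma b$ on $\Lambda$. A direct computation then turns this leading term into
\[
\mathcal T=\partial_r+\Delta\theta_0+\varsigma\Delta\rho_0-\nu_0.
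\]
So we must solve successively $\mathcal T(a_j-\varsigma b_j)=g_j$, where $g_j$ is known and smooth on $\Lambda$, and $g_0=0$.

On $\partial\Omega$ we have $\lambda^{2/3}\rho=-z$. The Dirichlet condition therefore reads $b=0$, and the Neumann condition reads $zb\,\partial_t\rho=\epsilon\,\partial_ta$. In both cases $b_j|_{\partial\Omega}$ is prescribed by the earlier terms, and $b_0|_{\partial\Omega}=0$. By \eqref{dr}, the equation at $r=0$ is then a transport equation for $a_j|_{\partial\Omega}$ along the boundary rays. Solve it with arbitrary data on a slice, and then solve the equation on $\Lambda$ with this initial value at $r=0$. By \eqref{dr} again, the resulting $b_j$ has the prescribed boundary value. Take Borel sums, and correct $b$ by $\OO(k^{-\infty})$ so that the boundary condition holds exactly.

\emph{Identification.} Taylor expansion in $t=\epsilon^2\zeta$ shows that \eqref{ansatz} is a creeping wave with the given phases. Its amplitudes are $f_j=\mathsf N\mathsf F^{-1/6}a_j|_{\partial\Omega}$ plus earlier terms, so we can match the given wave. For $t>0$ fixed, use the expansion $\Ai(X)\sim(2\sqrt\pi)^{-1}X^{-1/4}e^{-2X^{3/2}/3}(1+\cdots)$. It shows that $u$ is $\lambda^{-1/6}$ times a free wave, with the phases of the sheet $\varsigma>0$ and the leading amplitude
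\begin{equation}\label{out}
\frac{a_0-\varsigma b_0}{2\sqrt{\pi\varsigma}}.
\end{equation}
This wave is admissible by Lemma \ref{rays}, so it continues along the whole flight.

The same expansion gives $|u|\le k^C|e^{-\lambda\phi_0-\lambda^{1/3}\phi_1}|$ uniformly for $\varsigma\ge0$. The function $(H-E)u$ obeys this bound with an extra factor $\OO(k^{-\infty})$. By \eqref{temp}, $u$ is a forward wave. All the steps depend smoothly on $p$.
\end{proof}

\subsection{Landing}

Let $s_i$ be a landing time and fix $s_*\in(s_i,s_{i+1})$. We use coordinates $(s,y)$ on $\partial\Omega$, where $y\in\R^{d-2}$ vanishes and is orthonormal along $\gamma$. For small $p\in\R^{d-2}$, let
\[
w_p\sim e^{\lambda\phi_0^p+\lambda^{1/3}\phi_1^p}\sum\epsilon^jw_j(x',\zeta;p)
\]
be the backward creeping wave whose data on the slice $s_*$ are
\[
\phi_0^p=\Phi^\circ-\tfrac12|y|^2+p\cdot y,\qquad\phi_1^p=\Phi_1,\qquad f_0=1,\qquad f_j=0\quad(j\ge1).
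\]
This is an admissible family for the reversed direction. By Proposition \ref{takeoff}, $w_p$ extends to a backward wave along $[s_i,s_*)$ and the preceding flight. If $d=2$, there is only one such wave and the variables $y,p$ are absent.

\begin{lemma}[The fluxes determine the wave]\label{unique}
Let $u$ be a forward wave along $I=(s_i,s_*)$. If $\mathcal W(u,w_p)=\OO(k^{-\infty})$ uniformly in the range \eqref{range}, then $u$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: complex parameters.} The function $\partial_p\phi_0^p$ is constant along the rays, and equals $y$ on the slice $s_*$. Hence
\[
\phi_0^p-\Phi^\circ=Q_s(y,p)+\OO(|(y,p)|^3),
\]
where $Q_s$ is a real quadratic form with $\partial_y^2Q_s<0$ and $\partial_y\partial_pQ_s$ invertible. Put $Y=\sqrt k\,y$ and $P=\sqrt k\,p$. Taylor expansion gives
\begin{equation}\label{beam}
e^{-\Theta_0}w_p\sim\exp\big(e^{i\beta}Q_s(Y,P)\big)\sum_{j\ge0}k^{-j/6}R_j(s,\zeta;Y,P).
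\end{equation}
Here $R_j$ is a polynomial of degree at most $j$ in $(Y,P)$, with coefficients in $\mathscr P$ satisfying the boundary condition, and $R_0$ is a non-zero multiple of $\mathsf e|_{y=0}$. Let $w^J_P$ be $e^{\Theta_0}$ times the sum of the terms with $j\le J$. It is entire in $P\in\C^{d-2}$.

Set $\Psi_s(P)=\max_{Y\in\R^{d-2}}\Re(e^{i\beta}Q_s(Y,P))$. At the maximum point $Y_*$ we have $e^{i\beta}\partial_yQ_s=i\xi_*$ with $\xi_*$ real. The map $P\mapsto(Y_*,\xi_*)$ is real linear and injective, hence bijective. The quadratic part of the eikonal equation reads
\[
\partial_sQ_s+(M_sy)\cdot\partial_yQ_s+\partial_yQ_s\cdot\partial_yQ_s=W_2(y),
\]
where $M_s$ is a real matrix and $W_2>0$ is the quadratic part of $W^\circ$. Multiply by $e^{i\beta}$ and take the real part at $Y_*$. We obtain
\begin{equation}\label{mono}
\partial_s\Psi_s(P)=\cos\beta\,\big(W_2(Y_*)+|\xi_*|^2\big)\ge c|P|^2.
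\end{equation}

Let $\varkappa=1/(6d)$. The equations which make \eqref{beam} a formal solution are polynomial in $P$, so they hold for complex $P$. For $|P|\le k^\varkappa$, the $L^2$ norm of $e^{-\Theta_0}(H-E)w_P^J$ on the slice $s$ is therefore at most $k^{C-J/12}e^{\Psi_s(P)}$. Here and below, the exponents $C$ do not depend on $J$.

\emph{Step 2: all these fluxes are small.} Let $\mathcal F_s(P)$ be the flux of $u$ and $w_P^J$ through the slice $s$. Take disjoint compact intervals $I_1<I_2$ in $I$, and let $\mathcal F$ be the average of $\mathcal F_s$ over $I_1$. It is entire in $P$. For $s\in I_2$ and $|P|\le k^\varkappa$, Green's formula and \eqref{mono} give
\begin{equation}\label{FF}
|\mathcal F_s(P)-\mathcal F(P)|\le k^{C-J/12}e^{\Psi_s(P)},\qquad|\mathcal F(P)|\le k^Ce^{\Psi_s(P)-c|P|^2}.
\end{equation}
Consider $\mathcal F(\sqrt{\log k}\;\cdot)$. By hypothesis and \eqref{beam}, it is at most $k^{C-J/12}$ on the real unit ball. By \eqref{FF}, it is bounded on each complex ball by a power of $k$ independent of $J$. Apply the two-constants theorem in one variable at a time. For each $R$, we get $c_R,C_R>0$ such that
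\[
|\mathcal F(P)|\le k^{C_R-c_RJ}\qquad\text{for complex }|P|\le R\sqrt{\log k}.
\]
For larger $P$, the factor $e^{-c|P|^2}$ in \eqref{FF} is at most $k^{-cR^2}$. Given $N$, we choose $R$ and then $J$ large, and obtain
\begin{equation}\label{small}
|\mathcal F_s(P)|\le k^{-N}e^{\Psi_s(P)},\qquad s\in I_2,\quad|P|\le k^\varkappa.
\end{equation}

\emph{Step 3: inversion.} Let $v=e^{\Theta_0}u$, and let $\|\cdot\|_s$ be the $L^2$ norm on the slice $s$. Let $g_s(Y)$ be the coefficient of the Airy function in $\Pi v$, normalized so that $\|g_s\|_{L^2(dY)}$ is comparable to $\|\Pi v\|_s$.

Up to a constant of modulus one, $\exp(e^{i\beta}Q_s-\Psi_s)$ is a Gaussian independent of $P$, translated to the point $(Y_*,\xi_*)$ of phase space. Let $Tg_s(P)$ be its integral against $g_s$. By Plancherel's theorem, $\|Tg_s\|_{L^2(dP)}$ is comparable to $\|g_s\|$, and
\[
\|\,|P|\,Tg_s\|_{L^2(dP)}\le C\big(\|g_s\|+\|Yg_s\|+\|\nabla g_s\|\big).
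\]
The main term of $e^{-\Psi_s}\mathcal F_s$ comes from $R_0$ and from differentiating $e^{\pm\lambda\Phi}$. It is a multiple of $Tg_s$. The normal to the slice has no $\partial_t$ component, so \eqref{small} yields
\[
|Tg_s(P)|\le C\big(k^{\varkappa-1/6}\|v\|_s+k^{-1}\|\nabla'v\|_s\big)+k^{C-N},\qquad|P|\le k^\varkappa.
\]
Use this bound in the ball $|P|\le k^\varkappa$, and the weighted bound outside it. Since $(d-1)\varkappa-\frac16=-\varkappa$, we get
\begin{equation}\label{Piv}
\|\Pi v\|_s\le Ck^{-\varkappa}\big(\|v\|_s+k^{1/2}\|yv\|_s+k^{-1/2}\|\nabla'v\|_s\big)+k^{C-N},\qquad s\in I_2.
\end{equation}

Let $\chi_1(s),\chi_2(s)$ be cutoffs in $I_2$ with $\chi_2=1$ near $\supp\chi_1$. Proposition \ref{ell}, \eqref{B0} and \eqref{comm} give $\mathcal N(\chi_1v)\le Ck^{1/2}\|\chi_2v\|+\OO(k^{-\infty})$. As $W^\circ\ge c|y|^2$, this controls the right-hand side of \eqref{Piv}. It also bounds $\|(1-\Pi)\chi_1v\|$ by $Ck^{-1/6}\|\chi_2v\|+\OO(k^{-\infty})$. Hence
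\[
\|\chi_1v\|\le Ck^{-\varkappa}\|\chi_2v\|+k^{C-N}.
\]
We iterate this inequality. Since $N$ and $I_2$ are arbitrary, $u$ is negligible.
\end{proof}

\begin{proposition}\label{landing}
Let $u$ be a forward wave along an interval containing $[s_i,s_*]$, equal to an admissible free wave before the landing time $s_i$. Along $(s_i,s_*)$, it equals an admissible creeping wave modulo a negligible term. On $\partial\Omega$, the phases $\phi_0$ of these two waves agree to second order at $\gamma(s_i)$.
\end{proposition}

\begin{proof}
The free phases are smooth near $\gamma(s_i)$ in $\R^d$. By \eqref{tt}, the set $\mathcal G=\{x\in\partial\Omega:\partial_t\phi_0=0\}$ is a hypersurface of $\partial\Omega$ transversal to $\gamma$. It is the set where the free rays graze the boundary. Solve \eqref{eik} with the values of the free phases on $\mathcal G$. The solution is admissible by Lemma \ref{rays}. On $\partial\Omega$, the free phase $\phi_0$ solves the first equation of \eqref{eik} modulo $\OO(\dist(\cdot,\mathcal G)^2)$. So it differs from the new phase by $\OO(\dist(\cdot,\mathcal G)^3)$.

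Let $u'$ be a creeping wave with the new phases, and with amplitudes $f_j$ to be chosen on a slice in $(s_i,s_*)$. We compute $\mathcal W(u',w_p)$ on that slice and $\mathcal W(u,w_p)$ on a slice of the flight. By \eqref{laplace}, both have the form
\begin{equation}\label{flux}
\lambda^{\frac13-\frac{d-2}2}\,e^{\lambda g_0(p)+\lambda^{1/3}g_1(p)}\sum_{j\ge0}c_j(p)\epsilon^j,
\end{equation}
where $g_l(p)$ is the value of $\phi_l^p-\phi_l$ at the maximum of $\phi_0^p-\phi_0$ on the slice.

The functions $g_0,g_1$ are the same in the two computations. Indeed, at the maximum $y(p)$ on the boundary slice, $\phi_0^p$ and $\phi_0$ have the same gradient, hence a common boundary ray. Follow it back to $\mathcal G$, and then along the tangent free ray. This free ray belongs to $u$ by the definition of $\mathcal G$, and to $w_p$ by Proposition \ref{takeoff}. It thus meets the slice of the flight at the critical point. Both differences $\phi_l^p-\phi_l$ are constant along this broken ray.

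For $u'$, the coefficient $c_j(p)$ is a non-vanishing smooth function times $f_j(y(p))$, plus terms involving $f_0,\dots,f_{j-1}$. The map $p\mapsto y(p)$ is a local diffeomorphism, because $\partial_y\partial_p\phi_0^p$ is invertible. We can therefore choose the $f_j$ successively so that the two expansions coincide. The exponential in \eqref{flux} is $\OO(k^C)$ in the range \eqref{range}, so Lemma \ref{unique} applies to $u-u'$.
\end{proof}

\begin{corollary}\label{wkb}
Inside the boundary arc which follows the $j$-th flight, $\psi_\ell$ equals $\lambda^{-j/6}$ times an admissible creeping wave, modulo a negligible term, as long as $s<s_q+1$. The phases and amplitudes of this wave are real and independent of $\alpha$.
\end{corollary}

\begin{proof}
Start from Corollary \ref{start}. Extend the creeping wave by Proposition \ref{takeoff}. By Lemma \ref{prop}, whose proof applies to any bounded interval before $s_q+1$, the extension still agrees with $\psi_\ell$. Apply Proposition \ref{landing}, and repeat. All the formal equations have real coefficients independent of $\alpha$.
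\end{proof}

\section{Spectral gap for the double-well operator}\label{s:gap}

\subsection{The leading amplitude}

Let $\phi_0$ and $f_0$ be the phase and the leading amplitude of the successive waves describing $\psi_\ell$, without the powers of $\lambda^{-1/6}$. At the times of $\mathcal J$ we use those of the creeping wave. Put
\[
\mathsf a_i=\big(V^{1/4}f_0\big)(\gamma(s_i))\,e^{-\nu_0s_i}.
\]
By \eqref{transp}, $\mathsf a_1$ is the number defined in Theorem \ref{main}. For $i<q$, let $\mathsf h_i$ be the Hessian determinant of $\phi_0+\mathsf d_i(\cdot,\gamma(s_{i+1}))$ on $\Gamma_i$. Let $\mathsf h_q$ be that of $\phi_0+\phi_r$ on $\Gamma_q$.

\begin{lemma}\label{amp}
One has $\mathsf h_1\cdots\mathsf h_q=\det\mathcal L''$ and $\mathsf a_{i+1}=\mathsf c_i(\mathcal D_i/\mathsf h_i)^{1/2}\mathsf a_i$, where
\[
\mathsf c_i=\frac{F(s_i)^{-1/6}}{\sqrt{2\pi}\,\mathsf N}\ \text{ if $s_i$ is a take-off},\qquad
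\mathsf c_i=\frac{F(s_{i+1})^{-1/6}}{\mathsf N}\ \text{ if $s_{i+1}$ is a landing},
\]
and $\mathsf c_i=1$ otherwise.
\end{lemma}

\begin{proof}
We check in each case that, on $\Gamma_{i+1}$,
\begin{equation}\label{elim}
\phi_0(y')=\min_{y\in\Gamma_i}\big(\phi_0(y)+\mathsf d_i(y,y')\big)+\OO(|y'|^3).
\end{equation}
The formula for $\det\mathcal L''$ then follows by Gaussian elimination.

\emph{Ordinary pieces.} Here \eqref{elim} is exact. The transport equation says that $\sqrt Vf_0^2e^{-2\nu_0s}$, multiplied by the cross-section of an infinitesimal tube of rays, is constant. Differentiating $\partial_y(\phi_0+\mathsf d_i)=0$ shows that the ray map $y'\mapsto y$ has Jacobian $\mathcal D_i/\mathsf h_i$.

\emph{Take-off.} The rays of the free wave form a Lagrangian manifold. Its tangent space at the take-off is spanned by the variations of $(y,\nabla'\phi_0(y))$ with $y\in\Gamma_i$, and by the velocities in phase space of the free ray and of the boundary ray. These two velocities differ by $(0,F\mathbf n)$. To first order, the rays are thus those issued from $y\in\Gamma_i$ with momentum $d\phi_0$ along $\Gamma_i$ and with an arbitrary normal momentum $\xi_t$. This gives \eqref{elim}.

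Let $\mathsf j(s)$ be the Jacobian of the map from $(y,\xi_t)$ to the slice $s$. Differentiating $\partial_y(\phi_0+\mathsf d_i)=0$ and $\xi_t+\partial_t\mathsf d_i=0$ gives $\mathsf j(s_{i+1})=\mathsf h_i/\mathcal D_i$. As $r=s-s_i\to0$, we have $\mathsf j\sim2r$ and $\varsigma\sim F^{2/3}r$, while $a_0=\mathsf N^{-1}F^{1/6}f_0$ at the take-off. By \eqref{out}, the constant value of $V^{1/4}f_0e^{-\nu_0s}\sqrt{\mathsf j}$ on the flight is
\[
\frac{F^{1/6}\mathsf a_i}{\mathsf N}\cdot\frac{\sqrt{2r}}{2\sqrt{\pi F^{2/3}r}}=\frac{F^{-1/6}\mathsf a_i}{\sqrt{2\pi}\,\mathsf N}.
\]

\emph{Landing at $s_{i+1}$.} Here \eqref{elim} follows from Proposition \ref{landing}. Take the backward wave $w_p$ with $p=0$. Let $\phi^*$ be its phase, and define $\mathsf a_i^*,\mathsf a_{i+1}^*$ from its amplitude as above, with $e^{+\nu_0s}$. The previous case, applied backwards, gives
\[
\mathsf a_i^*=\frac{F(s_{i+1})^{-1/6}}{\sqrt{2\pi}\,\mathsf N}\Big(\frac{\mathcal D_i}{\mathsf h^*}\Big)^{1/2}\mathsf a_{i+1}^*,
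\]
where $\mathsf h^*$ is the Hessian determinant of $\mathsf d_i(\gamma(s_i),\cdot)-\phi^*$ on $\Gamma_{i+1}$. Let $\mathsf h',\mathsf h''$ be those of $\phi_0-\phi^*$ on $\Gamma_i,\Gamma_{i+1}$. Equate the leading coefficients of the flux on the slice $s_i$ and on a slice $s\downarrow s_{i+1}$:
\[
\sqrt{2\pi}\,\mathsf a_i\mathsf a_i^*/\sqrt{\mathsf h'}=\mathsf a_{i+1}\mathsf a_{i+1}^*/\sqrt{\mathsf h''}.
\]
Finally $\mathsf h^*\mathsf h'=\mathsf h_i\mathsf h''$, since both products equal the Hessian determinant of $\phi_0(y)+\mathsf d_i(y,y')-\phi^*(y')$ on $\Gamma_i\times\Gamma_{i+1}$. This gives the value of $\mathsf c_i$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $\psi_r=\psi_\ell\circ\sigma$ and $\mathsf r=\exp(-\frac23Sk\cos\beta)$. Since $\psi_\ell$ is tempered and $\Phi\ge3S/4$ on $\supp\Sigma$, we have
\[
(H-E_\ell)\psi_\ell=-\lambda^2\Sigma\psi_\ell=\OO(\mathsf r).
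\]
By \eqref{riesz}, the eigenfunctions $\psi_\pm=\mathsf P_\pm(\psi_\ell\pm\psi_r)$ equal $\psi_\ell\pm\psi_r+\OO(\mathsf r)$. The operator $H$ is symmetric for the bilinear pairing, so
\[
(E_\pm-E_\ell)\int\psi_\pm\psi_\ell=-\lambda^2\int\Sigma\psi_\pm\psi_\ell=\mp\lambda^2\int\Sigma\psi_\ell\psi_r+\OO(\mathsf r^2).
\]
On the left, $\int\psi_\pm\psi_\ell=\int(u^{\rm wkb})^2+\OO(k^{-\infty})$. For the right-hand side we use
\[
\operatorname{div}(\psi_\ell\nabla\psi_r-\psi_r\nabla\psi_\ell)=\lambda^2(\Sigma\circ\sigma-\Sigma)\psi_\ell\psi_r.
\]
Integrate this against a function which equals $0$ on $\supp(\Sigma\circ\sigma)$ and $1$ on $\supp\Sigma$. Near $\overline\gamma$, take it to be a function of $s$ which varies only near $s_q$. By symmetry, $w=e^{\lambda S+\lambda^{1/3}S_1}\psi_r$ is tempered for the backward weight, and near $\gamma(s_q)$ it is the mirror image of the first creeping wave. As $\psi_\ell$ is negligible outside $\overline\gamma$, we obtain
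\[
\lambda^2\int\Sigma\psi_\ell\psi_r=e^{-\lambda S-\lambda^{1/3}S_1}\big(\mathcal W(\psi_\ell,w)+\OO(k^{-\infty})\big).
\]
The error $\mathsf r^2$ is exponentially smaller than the exponential factor here. Therefore
\[
E_--E_+=2e^{-\lambda S-\lambda^{1/3}S_1}\Big(\frac{\mathcal W(\psi_\ell,w)}{\int(u^{\rm wkb})^2}+\OO(k^{-\infty})\Big).
\]

By Corollary \ref{wkb} and \eqref{laplace}, and since $s_1+s_q=0$, the flux through the slice $s_q$ is
\[
\mathcal W(\psi_\ell,w)\sim2\lambda^{\frac13-\frac m6}\Big(\frac{2\pi}\lambda\Big)^{\frac{d-2}2}\Big(\frac{\mathsf a_q\mathsf a_1}{\sqrt{\mathsf h_q}}+\sum_{j\ge1}c_j\epsilon^j\Big).
\]
Insert Lemma \ref{amp} and \eqref{norm}, and recall that $\mu_\pm=h^2E_\pm=e^{i\alpha}\lambda^{-2}E_\pm$. This gives \eqref{gap} and \eqref{const}. In particular $\mu_+\ne\mu_-$ for small $h$, and the other statements follow from Proposition \ref{spec}. \qed

\appendix

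\section{A symmetrizer for the complex Airy operator}\label{app}

We prove Lemma \ref{sym} by a finite rank version of Lyapunov's construction. The embedding $\mathcal H\subset L^2$ is compact. So there are finitely many $g_j\in C_c^\infty(\R_+)$ such that
\[
\Re\mathfrak a(w,w)+\sum_j|\langle w,g_j\rangle|^2\ge\tfrac12\cos\beta\,\|w\|_{\mathcal H}^2,\qquad w\in\mathcal H.
\]
Put $g_j(r)=e^{-r\mathcal A^*}(1-\Pi^*)g_j$. The semigroup is analytic, and the spectrum of $\mathcal A^*$ on $\ker\Pi^*$ lies in a half-plane $\{\Re>c\}$. Hence $g_j(r)$ is continuous and exponentially decreasing in the domain of $\mathcal A^*$, and thus in $\mathcal H$. The integral
\[
K_0=2\sum_j\int_0^\infty\langle\cdot,g_j(r)\rangle\,g_j(r)\,dr
\]
converges in the norm of operators from $L^2$ to $\mathcal H$. We have $\mathfrak a(w,g_j(r))=-\frac d{dr}\langle w,g_j(r)\rangle$, so
\[
\Re\mathfrak a(w,K_0w)=\sum_j|\langle w,g_j\rangle|^2\qquad\text{for }w\in\mathcal H\cap\ker\Pi.
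\]
Replace the integral by a Riemann sum, and each vector in that sum by a nearby Schwartz function in $\mathcal H\cap\ker\Pi^*$. This gives $K_1\ge0$ of finite rank, with $K_1\Pi=0$ and $\Re\mathfrak a(w,w+K_1w)\ge c\|w\|^2_{\mathcal H}$ on $\mathcal H\cap\ker\Pi$. Define
\[
1+K=\Pi^*\Pi+(1-\Pi)^*(1-\Pi)+K_1.
\]
Then $1+K\ge\frac12$, and $K$ has finite rank with the required range. Let $v\in\mathcal H$ and $w=v-\Pi v$. The difference $(1+K)v-(w+K_1w)$ is a multiple of $\overline{\mathsf e_\beta}$. Since $\mathfrak a(\mathsf e_\beta,\cdot)=\mathfrak a(\cdot,\overline{\mathsf e_\beta})=0$, we conclude that $\mathfrak a(v,(1+K)v)=\mathfrak a(w,w+K_1w)$. \qed

\begin{thebibliography}{99}
\bibitem{AGH} Y. Almog, D. Grebenkov and B. Helffer, \emph{On a Schr\"odinger operator with a purely imaginary potential in the semiclassical limit}, arXiv:1703.07733.
\bibitem{AH} Y. Almog and R. Henry, \emph{Spectral analysis of a complex Schr\"odinger operator in the semiclassical limit}, arXiv:1510.06806.
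\bibitem{AFHR} M. Averseng, N. Frantz, F. H\'erau and N. Raymond, \emph{Semiclassical tunneling for some 1D Schr\"odinger operators with complex-valued potentials}, J. Spectr. Theory (2026), arXiv:2510.04296.
\bibitem{AFHR2} M. Averseng, N. Frantz, F. H\'erau and N. Raymond, \emph{Localization of the eigenfunctions of a Bloch--Torrey operator on the half-plane}, arXiv:2512.20202.
\bibitem{BHR} V. Bonnaillie-No\"el, F. H\'erau and N. Raymond, \emph{Purely magnetic tunneling effect in two dimensions}, Invent. Math. 227 (2022).
\bibitem{CKPRS} H. Cornean, D. Krej\v ci\v r\'ik, T. G. Pedersen, N. Raymond and E. Stockmeyer, \emph{On the two-dimensional quantum confined Stark effect in strong electric fields}, SIAM J. Math. Anal. 54 (2022), 2114--2127.
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.
\bibitem{GH} D. Grebenkov and B. Helffer, \emph{On spectral properties of the Bloch--Torrey operator in two dimensions}, arXiv:1608.01925.
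\bibitem{GMR} Y. Guedes Bonthonneau, L. Morin and N. Raymond, \emph{Tunneling effect in some singular wells}, arXiv:2611.20764.
\bibitem{HL} T. Harg\'e and G. Lebeau, \emph{Diffraction par un convexe}, Invent. Math. 118 (1994), 161--196.
\bibitem{HKaR} B. Helffer, A. Kachmar and N. Raymond, \emph{Tunneling for the Robin Laplacian in smooth planar domains}, arXiv:1509.03986.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{Multiple wells in the semiclassical limit I}, Comm. Partial Differential Equations 9 (1984), 337--408.
\bibitem{HKR} F. H\'erau, D. Krej\v ci\v r\'ik and N. Raymond, \emph{Semiclassical asymptotics of the Bloch--Torrey operator in two dimensions}, arXiv:2402.08574.
\bibitem{Hsu} P. Hsu, \emph{Short-time asymptotics of the heat kernel on a concave boundary}, SIAM J. Math. Anal. 20 (1989), 1109--1127.
\bibitem{IK} N. Ikeda and S. Kusuoka, \emph{Short time asymptotics for fundamental solutions of diffusion equations}, Lecture Notes in Math. 1322, Springer, 1988, 37--49.
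\bibitem{LK} B. R. Levy and J. B. Keller, \emph{Diffraction by a smooth object}, Comm. Pure Appl. Math. 12 (1959).
\bibitem{LBL} R. M. Lewis, N. Bleistein and D. Ludwig, \emph{Uniform asymptotic theory of creeping waves}, Comm. Pure Appl. Math. 20 (1967).
\bibitem{Sj} J. Sj\"ostrand, \emph{Parametrices for pseudodifferential operators with multiple characteristics}, Ark. Mat. 12 (1974).
\end{thebibliography}

\end{document}
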